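\documentclass[12pt,draftclsnofoot,journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PFA}{\mathbb{P}_{\rm FA}}
\newcommand{\PMD}{\mathbb{P}_{\rm MD}}
\newcommand{\Pe}{\mathbb{P}_{\rm e}^{({\rm b})}}
\newcommand{\vb}{\sigma_{\rm b}^2}
\newcommand{\vw}{\sigma_{\rm w}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{A Short Proof of the Covert Communication Gain from Unknown Transmission Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

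\begin{abstract}
Bash, Goeckel and Towsley showed that a transmitter who secretly picks one of $T(n)$ slots of $n$ symbol periods can send on the order of $\min\{\sqrt{n\log T(n)},n\}$ bits reliably and covertly over an additive white Gaussian noise (AWGN) channel, and no more. We give a short, self-contained proof of both directions. It is built on the exponential moment of the inner product of two independent transmissions. One evaluation of this moment bounds both the adversary's advantage and the receiver's error probability. The inequality that gives covertness also gives the coding half of the converse. No limit theorem, entropy or mutual information is used. The proof covers every growth rate of $T(n)$ and yields a sharper converse: above the limit, the adversary's two error probabilities sum to at most the receiver's error probability plus $o(1)$.
\end{abstract}

\section{Introduction}
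Encryption conceals what a message says, but not that it was sent. In covert communication, Alice must deliver a message to Bob while a warden, Willie, remains unable to tell whether she transmitted at all. When both listen through AWGN, the \emph{square root law} \cite{bgt13} limits her to order $\sqrt n$ bits in $n$ channel uses. Later work determined the constant in this law and the amount of secret key it needs \cite{bloch16,wwz16}.

The square root law lets Willie know when to listen. Bash, Goeckel and Towsley \cite{bgt16} instead gave Alice a secret choice among $T=T(n)$ slots of length $n$, and found that the limit rises to the order of
\begin{equation}
k=\min\bigl\{\sqrt{n\log T},\,n\bigr\}.
\end{equation}
(Logarithms are natural unless marked otherwise.) Their proof applies a central limit theorem to Willie's likelihood ratio. The simplest argument for covertness that we know of is the later chi-squared bound of Arumugam and Bloch \cite{ab16}, developed further by Wang, Arumugam and Bloch \cite{wab25}. In these works, reliability and the converse are separate arguments with their own tools.

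Here we show that little separate work is needed. Two independent transmissions are nearly orthogonal. This one fact keeps Willie from detecting the signal and lets Bob tell the codewords apart. Moreover, a decoder is itself a family of detectors, one for each message. So the inequality that limits Willie also stops Bob from decoding weak signals. It then only remains to check that a power detector finds strong ones.

We prove the main theorem of \cite{bgt16} in the following form. Here $\PFA$ and $\PMD$ are Willie's false alarm and missed detection probabilities, and $\Pe$ is Bob's decoding error probability.

\begin{theorem*}
Fix noise powers $\vb,\vw>0$ and a power limit $P_{\max}\in(0,\infty)$, and let $T=T(n)\to\infty$.
\begin{enumerate}
\item Given a shared secret, Alice can send $\Omega(k)$ bits in a uniformly random slot, with every symbol of power at most $P_{\max}$, so that $\Pe\to0$ and every detector has $\PFA+\PMD\ge1-T^{-1/4}$. For some constant $c_{\rm T}>0$, Bob need not be told the slot if $T<2^{c_{\rm T}n}$.
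\item Suppose Alice sends $\omega(k)$ bits, in particular $\omega(\sqrt{n\log T})$ bits, in any $n$ consecutive symbol periods with average power at most $P_{\max}$. Then Willie has a detector with $\PFA+\PMD\le\Pe+o(1)$.
\end{enumerate}
\end{theorem*}

With equal priors Willie errs with probability $(\PFA+\PMD)/2$. By the first part, this eventually exceeds $\frac12-\epsilon$ for every $\epsilon>0$. By the second part, it tends to zero whenever $\Pe$ does. As in \cite{bgt16}, the secret is a single-use codebook, together with the slot index when $T\ge2^{c_{\rm T}n}$.

Section \ref{sec:pre} fixes the model. Sections \ref{sec:ach} and \ref{sec:conv} contain the whole proof. Section \ref{sec:disc} compares it with earlier proofs and credits its ingredients, and Section \ref{sec:concl} concludes.

\section{Prerequisites}
\label{sec:pre}

\subsection{Channel Model}
There are $nT$ symbol periods, grouped into $T$ slots of length $n$. Alice's message $W$ is uniform on $\{1,\dots,2^M\}$, and she shares with Bob a secret that is independent of $W$. If she transmits, her signal $\bX\in\mathbb{R}^{nT}$ vanishes outside $n$ consecutive periods. Otherwise $\bX=\mathbf 0$. Bob and Willie observe
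\[
\bY_{\rm b}=\bX+\bZ_{\rm b},\qquad \bY_{\rm w}=\bX+\bZ_{\rm w},
\]
where $\bZ_{\rm b}\sim\mathcal N(\mathbf 0,\vb I)$ and $\bZ_{\rm w}\sim\mathcal N(\mathbf 0,\vw I)$ are independent of each other and of everything else. The average power constraint is $\E\|\bX\|^2\le nP_{\max}$. It is implied by the peak power constraint $X_i^2\le P_{\max}$. As in \cite{bgt16}, all error probabilities are averaged over the message and the secret.

\subsection{Hypothesis Testing}
Willie knows the distribution of $\bX$, but not the secret or Alice's choice of slot. A detector is a measurable function $f:\mathbb R^{nT}\to[0,1]$ giving the probability that he accuses Alice. Thus
\[
\PFA=\E f(\bZ_{\rm w}),\qquad 1-\PMD=\E f(\bX+\bZ_{\rm w}).
\]

\section{Achievability}
\label{sec:ach}

\subsection{Proof Idea and Preliminaries}
No detector can notice a random signal that is nearly orthogonal to an independent copy of itself. The following form of this principle is Ingster's second-moment bound \cite{is03}. It is our only lemma, and it serves in the converse as well.

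\begin{lemma}
\label{lem:overlap}
Let $\bZ\sim\mathcal N(\mathbf 0,\sigma^2I)$, and let $\bX,\bX'$ be bounded i.i.d.\ random vectors independent of $\bZ$. If $f$ takes values in $[0,1]$ and $q=\E f(\bZ)$, then
\[
\E f(\bX+\bZ)\le q+\sqrt{q\,\bigl(\E e^{\ip{\bX}{\bX'}/\sigma^2}-1\bigr)}.
\]
\end{lemma}

\begin{IEEEproof}
The density of $\bx+\bZ$ relative to that of $\bZ$ is $\ell_{\bx}(\bz)=e^{(2\ip{\bx}{\bz}-\|\bx\|^2)/(2\sigma^2)}$. It satisfies $\E\ell_{\bx}(\bZ)=1$ and $\ell_{\bx}\ell_{\bx'}=e^{\ip{\bx}{\bx'}/\sigma^2}\ell_{\bx+\bx'}$. Hence, with $\Lambda(\bz)=\E\ell_{\bX}(\bz)$, the variable $\Lambda(\bZ)$ has mean $1$ and second moment $\E e^{\ip{\bX}{\bX'}/\sigma^2}$. Now apply the Cauchy--Schwarz inequality to $\E f(\bX+\bZ)-q=\E[(\Lambda(\bZ)-1)f(\bZ)]$, and use $f^2\le f$.
\end{IEEEproof}

\subsection{Average and Peak Power Constraints}
One binary scheme meets both constraints for every $T$. Put
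\[
\beta=\min\{\vw,\,4\vb,\,P_{\max}\},\qquad \gamma=\frac{\beta}{8\vb}\le\frac12,\qquad c_{\rm T}=\frac{\gamma^2}{16}.
\]

\begin{theorem}[Achievability]
\label{th:ach}
Under the peak power constraint, Alice can send $M=\lfloor\gamma k/2\rfloor$ bits in a uniformly random slot so that $\Pe\le e^{-\gamma k/4}$ and every detector has $\PFA+\PMD\ge1-T^{-1/4}$. Bob need not be told the slot if $T<2^{c_{\rm T}n}$.
\end{theorem}

\begin{IEEEproof}
\textbf{Construction:} Let $a^2=\beta k/n$, so that $a^2\le\beta\le P_{\max}$. The secret codebook consists of $2^M$ independent uniform words in $\{-a,a\}^n$. Alice sends the word for her message in an independent, uniformly chosen slot.

The inner product of two independent words $\bc,\bc'$ is a sum of $n$ independent terms, each uniform on $\{-a^2,a^2\}$. So for every $s>0$,
\begin{equation}
\label{eq:moment}
\E e^{\ip{\bc}{\bc'}/s}=\cosh^n(a^2/s)\le e^{na^4/(2s^2)}.
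\end{equation}
We use this with $s=\vw$ for Willie and with $s=4\vb$ for Bob.

\textbf{Analysis (Willie):} For $s=\vw$, the right side of \eqref{eq:moment} is at most $e^{k^2/(2n)}\le\sqrt T$. Let $\bX'$ be an independent copy of $\bX$, with its own codebook and slot. The two signals are orthogonal unless they use the same slot, which has probability $1/T$. Therefore
\[
\E e^{\ip{\bX}{\bX'}/\vw}-1\le\frac{\sqrt T}{T},
\]
and Lemma \ref{lem:overlap} gives $1-\PMD\le\PFA+T^{-1/4}$.

\textbf{Analysis (Bob):} Bob searches $K$ slots, where $K=1$ if he is told the slot and $K=T$ if not. His candidates are each codeword in each of these slots, and the zero vector, which stands for silence. He picks the candidate nearest to $\bY_{\rm b}$.

If $\bu$ is sent, he can pick another candidate $\bv$ only if $\ip{\bZ_{\rm b}}{\bv-\bu}\ge\|\bu-\bv\|^2/2$. Given the codebook, the Gaussian tail bound shows that this has probability at most $e^{-\|\bu-\bv\|^2/(8\vb)}$. Note that $na^2/(8\vb)=\gamma k$. If $\bu$ and $\bv$ have disjoint supports, then $\|\bu-\bv\|^2\ge na^2$ and the bound is at most $e^{-\gamma k}$. Otherwise they are independent words $\bc,\bc'$ in the same slot. Then, by \eqref{eq:moment} and $a^2\le4\vb$, the bound has mean
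\[
e^{-na^2/(4\vb)}\,\E e^{\ip{\bc}{\bc'}/(4\vb)}\le e^{-2\gamma k}e^{\gamma k}=e^{-\gamma k}.
\]
There are $K2^M$ wrong candidates, so $\Pe\le K2^Me^{-\gamma k}\le Ke^{-\gamma k/2}$. This settles the case $K=1$. If $K=T<2^{c_{\rm T}n}$, then $\log T<c_{\rm T}n<n$. Hence $\log T=k\sqrt{(\log T)/n}\le\gamma k/4$, and again $\Pe\le e^{-\gamma k/4}$.
\end{IEEEproof}

Since $k\to\infty$, this proves the first part of the main theorem.

\section{Converse}
\label{sec:conv}
Now the code and the secret are arbitrary. The $n$ consecutive periods that Alice uses need not form a slot, and their position may depend on the message. Willie needs to know only $n$, $T$ and $\vw$.

\begin{theorem}[Converse]
\label{th:conv}
Let $T\to\infty$ and $M=\omega(k)$. Under the average power constraint, Willie has a detector with $\PFA\le1/T$ and $\PMD\le\Pe+o(1)$.
\end{theorem}

\begin{IEEEproof}
Rescale all signals so that $\vw=1$. Call a signal $\bx$ \emph{weak} if $\|\bx\|^2\le\vb M/4$, and \emph{strong} otherwise.

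\textbf{Analysis (Bob):} Condition on the secret and on any private randomness of Alice and Bob, so that each message $w$ has a fixed signal $\bx_w$. Let $q_w$ be the probability that Bob outputs $w$ when he receives noise alone. Then $\sum_wq_w\le1$, and so $\sum_w\sqrt{q_w}\le2^{M/2}$.

Apply Lemma \ref{lem:overlap} with $\bX=\bX'=\bx_w$, taking for $f$ the indicator that Bob outputs $w$. If $\bx_w$ is weak, it shows that $w$ is decoded correctly with probability at most $q_w+e^{M/8}\sqrt{q_w}\le2^{1+M/4}\sqrt{q_w}$. Average over the $2^M$ messages and remove the conditioning. The probability that $\bX$ is weak and Bob is right is then at most $2^{1-M/4}$, whence
\begin{equation}
\label{eq:weak}
\Prob(\bX\text{ is weak})\le\Pe+2^{1-M/4}.
\end{equation}

If $\log T>n$, then $k=n$, and by Markov's inequality $\bX$ is strong with probability at most $4nP_{\max}/(\vb M)=o(1)$. So $\Pe=1-o(1)$ by \eqref{eq:weak}, and the detector that never accuses Alice will do. We may therefore assume $\log T\le n$, so that $k^2=n\log T$ and $\log T\le k\le n$.

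\textbf{Analysis (Willie):} Willie measures the energy (the sum of squared observations) in each of the $T-1$ windows formed by two adjacent slots. He accuses Alice if any of these energies exceeds $2n+9k$.

If Alice is silent, the energy $G$ of a window is chi-squared with $2n$ degrees of freedom. For $\theta=k/(2n)\le\frac12$ we have $\E e^{\theta G/2}=(1-\theta)^{-n}\le e^{n(\theta+\theta^2)}$. By Markov's inequality,
\[
\Prob(G>2n+9k)\le e^{n\theta^2-9\theta k/2}=e^{-2k^2/n}=T^{-2}.
\]
A union bound over the windows gives $\PFA\le1/T$.

If Alice sends a strong signal $\bx$, then $r=\|\bx\|^2\ge18k$ for all large $n$, because $M=\omega(k)$. Some window contains all of $\bx$, and its energy has mean $2n+r$ and variance $4n+4r$. A miss requires this energy to fall at least $r/2$ below its mean. By Chebyshev's inequality, this has probability at most
\[
\frac{16(n+r)}{r^2}\le\frac{4n}{81k^2}+\frac{8}{9k}\le\frac1{\log T}.
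\]
Together with \eqref{eq:weak}, this gives $\PMD\le\Pe+2^{1-M/4}+1/\log T$.
\end{IEEEproof}

\noindent\emph{Remark:} The term $\Pe$ cannot be dropped. An encoder that stays silent for a fraction $\delta$ of the messages (compare \cite{blb25}) adds at most $\delta$ to $\Pe$ and forces $\PFA+\PMD\ge\delta$.

\section{Discussion}
\label{sec:disc}

\subsection{Relationship with Earlier Proofs}
The theorem has four components: Willie cannot detect the scheme, Bob can decode it, no decoder copes with weak signals, and Willie detects strong ones.

In \cite{bgt16}, the first component takes a central limit theorem for triangular arrays, a lemma on arbitrary threshold sequences, and two moments of the slot likelihood ratio under each hypothesis. The calculation is split into two ranges of $T$ and is repeated for the peak power constraint. The second component is a separate random coding analysis. The third is imported from \cite{bgt13}, where it rests on Fano's inequality for a low-power subcode.

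The closest work to ours is \cite{wab25}, which builds on \cite{ab16}. The idea of gaining a factor $1/T$ from a second moment appears there, as a bound on relative entropy that is followed by Pinsker's inequality. Their method obtains reliability from concentration of the information density, and also uses soft covering. They assume that $T$ is subexponential and, on the AWGN channel, that $\vw>\vb$. In return they need no key and find the optimal constant to within a factor $\sqrt2$, neither of which we attempt. Exponentially many slots are studied for binary symmetric channels in \cite{drj21}.

In our proof, the first two components are the single estimate \eqref{eq:moment} at two values of $s$, and the third is a second use of Lemma \ref{lem:overlap}. This reduction is our contribution. The ingredients themselves are known. Lemma \ref{lem:overlap} is standard in Gaussian detection theory \cite{is03,abdl10}. The random binary codebook and the decoder with a zero candidate come from \cite{bgt13,bgt16}, and the pairwise error estimate is the Bhattacharyya bound \cite{gallager68}. Inequality \eqref{eq:weak} is a strong converse of Arimoto's type, in the change-of-measure form of \cite{pv10}. Willie's detector is that of \cite{bgt16}, with overlapping windows so that the signal is never split.

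\subsection{Related Work on Asynchronism and Key Length}
Two variants that have been studied separately need only a new count of how often two transmissions can be correlated.

\emph{Unslotted transmission} (compare \cite{ab16}). Let Alice start at a period chosen uniformly from $\{1,\dots,n(T-1)+1\}$. Two independent transmissions overlap with probability at most $2/(T-1)$. Given their starting times, their inner product is a sum of at most $n$ independent terms $\pm a^2$, so the bound in \eqref{eq:moment} still holds. Hence $1-\PFA-\PMD\le(2\sqrt T/(T-1))^{1/2}\to0$. Bob searches $K\le nT$ starting times. He recovers the message unless he picks zero or a different codeword, and for these candidates the bound $e^{-\gamma k}$ is unchanged. Thus $\Pe\le ne^{-\gamma k/4}\to0$ when $T<2^{c_{\rm T}n}$.

\emph{A short secret} (compare \cite{bloch16,wab25}). In the slotted model, draw $J=\lceil e^k\rceil$ independent codebooks, publish them, and keep secret only the index of the one in use. Let $\psi\ge1$ be the moment in Lemma \ref{lem:overlap}, computed with the codebooks held fixed. Two independent transmissions use the same codebook with probability $1/J$, and always $\ip{\bc}{\bc'}/\vw\le k$. Averaging over the codebooks therefore gives
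\[
\E[\psi-1]\le\frac{\sqrt T+e^k/J}{T}\le2T^{-1/2}.
\]
By Markov's inequality, some fixed family of codebooks has both $\psi-1$ and $\Pe$ at most three times their means. So $\mathcal O(k)$ secret bits suffice, plus the slot index when $T\ge2^{c_{\rm T}n}$.

\section{Conclusion and Future Work}
\label{sec:concl}
The covert throughput $\Theta(\min\{\sqrt{n\log T},n\})$ follows from one Gaussian inequality, one moment computation, and elementary tail bounds. We have not optimized the constants. It would be interesting to see whether an equally short argument gives the exact constant conjectured in \cite{wab25} for subexponential $T$.

\end{document}
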